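\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[Bonk's uniformization theorem]{A short proof of Bonk's uniformization theorem for Sierpi\'nski carpets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{{\mathbb C}}
\newcommand\oC{\widehat{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\N{{\mathbb N}}
\newcommand\D{{\mathbb D}}
\renewcommand\H{{\mathbb H}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newcommand\sub{\subseteq}
\newcommand\ra{\rightarrow}
\newcommand\Om{\Omega}
\newcommand\sig{\sigma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Consider pairwise disjoint closed Jordan regions in the Riemann sphere that are bounded by uniformly relatively separated uniform quasicircles. Bonk proved that a single quasiconformal map of the sphere makes all these curves round. We give a short proof of this theorem, with the same quantitative conclusion. It rests on classical mapping theorems and one length-area estimate on concentric semicircles.
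\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

\noindent
We measure distances on the Riemann sphere $\oC=\C\cup\{\infty\}$ by the chordal metric $\sig$. For $k\ge1$, a Jordan curve $S\sub\oC$ is a {\em $k$-quasicircle} if any two distinct points $x,y\in S$ are the endpoints of a subarc $\gamma\sub S$ with
$$\diam_\sig(\gamma)\le k\,\sig(x,y).$$
By a theorem of Ahlfors, such a curve can be made round by a quasiconformal map of $\oC$.

To treat many curves $S_i$, $i\in I$, with one map, one also has to take their mutual position into account. The curves are {\em $s$-relatively separated}, where $s>0$, if
\begin{equation}\label{eq:sep}
\dist_\sig(S_i,S_j)\ge s\min\{\diam_\sig(S_i),\diam_\sig(S_j)\}\quad\text{for } i\ne j.
\end{equation}
Our purpose is to give a short proof of the following result of Bonk \cite[Thm.~1.1]{Bo}.

\begin{theorem}[Bonk]\label{thm:main}
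Let $D_i$, $i\in I$, be pairwise disjoint closed Jordan regions in $\oC$ whose boundaries $S_i=\partial D_i$ are $s$-relatively separated $k$-quasicircles. Then there is an $H$-quasiconformal map $f\colon\oC\ra\oC$, with $H$ depending only on $k$ and $s$, that sends every $S_i$ to a round circle.
\end{theorem}

In particular, a Sierpi\'nski carpet whose peripheral circles satisfy these hypotheses is quasisymmetrically equivalent to a round carpet.

Earlier results of this type, for uniform domains, are due to Herron \cite{He} and to Herron and Koskela \cite{HK}. A second proof of Theorem~\ref{thm:main} is contained in the work of Ntalampekos \cite{Nt}. He obtains a more general theorem, which we do not reprove: it suffices that every pair of the regions can be made round by a uniformly quasiconformal map. See \cite{Nt2} for a survey.

Both proofs use Koebe's theorem to map the complement $\Om$ of finitely many of the regions conformally onto a circle domain. Most of the work then goes into showing that this map is uniformly quasisymmetric on all of $\Om$. For this one needs upper and lower bounds for Schramm's transboundary modulus \cite{Sc} of path families joining arbitrary continua. Large disks in the image spoil the upper bound. Bonk removes a bounded number of them, and proves that the lower bound survives their removal \cite[Props.~7.5, 8.1, and 8.7]{Bo}. Ntalampekos eliminates them by means of a reflection group.

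We now outline our argument. It also starts from the Koebe map, but estimates it {\em on one boundary curve at a time}. This is enough, because the Beurling--Ahlfors theorem then fills in each hole separately. After we straighten the chosen curve and its image, we have a conformal map from a half-plane with holes onto a half-plane with round holes, and we need to know that it is quasisymmetric on $\R$. In this setting the problem of large disks is settled by two observations:
\begin{itemize}
\item[(i)] at most one of the round holes covers more than half of a given semicircle;
\item[(ii)] relative separation gives a test function that changes by $1$ along the semicircle, but by at most a fixed constant less than $1$ across any single hole.
\end{itemize}
So the contribution of the one large disk can simply be subtracted, and the Cauchy--Schwarz inequality finishes the estimate. We need no Loewner estimates, maximal functions, selection of subannuli, or reflection groups. Since the maps we obtain are quasiconformal on the whole sphere before we pass to a limit, no extension theorem for infinitely many holes is required either.

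Several ingredients are borrowed. The combination of Koebe's theorem, the Beurling--Ahlfors extension, and a limit is the framework of \cite{Bo}. The idea of setting aside large disks also comes from there, and a truncated distance function is used in \cite[Prop.~8.4]{Bo}. Putting weights on holes is Schramm's method \cite{Sc}; for related estimates in circle domains see \cite{NR}. We arrange the length-area computation as in Ahlfors's distortion theorem \cite[Ch.~4]{Ah2}. What appears to be new is Proposition~\ref{prop:key}, with its proof by (i) and (ii), and the reduction of Theorem~\ref{thm:main} to it. A boundary result in a similar spirit, for maps whose distortion is large only on well separated sets, is due to Kl\'en and Martin \cite{KM}.

Sections~\ref{s:nt} and~\ref{s:qc} contain notation and the classical theorems that we use. In Section~\ref{s:quasi} we transfer the hypotheses to a half-plane. The length-area estimate is in Section~\ref{s:bounds}, and Theorem~\ref{thm:main} is deduced in Section~\ref{s:proof}.

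\section{Notation and terminology}\label{s:nt}

\noindent
We write $\D$ for the open unit disk, $\H$ for the open upper half-plane, and $m_2$ for Lebesgue measure on $\C$. Without the subscript $\sig$, the symbols $\diam$ and $\dist$ refer to the Euclidean metric. Quasiconformal maps and M\"obius transformations preserve orientation, and conformal maps are holomorphic and injective.

For distinct points $x_1,x_2,x_3,x_4\in\oC$ we use the cross-ratio
$$[x_1,x_2,x_3,x_4]=\frac{\sig(x_1,x_2)\,\sig(x_3,x_4)}{\sig(x_1,x_3)\,\sig(x_2,x_4)}.$$
Thus $[x_1,x_2,x_3,\infty]=|x_1-x_2|/|x_1-x_3|$.

An increasing homeomorphism $g\colon\R\ra\R$ is {\em $M$-quasisymmetric} if
\begin{equation}\label{eq:qs}
\frac1M\le\frac{g(x+t)-g(x)}{g(x)-g(x-t)}\le M\quad\text{for all } x\in\R,\ t>0.
\end{equation}

\section{Conformal and quasiconformal maps}\label{s:qc}

\noindent
The four classical statements of this section are all that we quote. For the first see \cite[Thms.~15.7.9 and 15.3.4]{Co}.

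\begin{theorem}[Koebe]\label{thm:Koebe}
Let $D_0,\dots,D_n\sub\oC$ be pairwise disjoint closed Jordan regions, and $\Om=\oC\setminus\bigcup_jD_j$. There are pairwise disjoint closed round disks $D'_0,\dots,D'_n\sub\oC$ and a conformal map $f$ of $\Om$ onto $\Om'=\oC\setminus\bigcup_jD'_j$ that extends to a homeomorphism $\overline\Om\ra\overline{\Om'}$ with $f(\partial D_j)=\partial D'_j$ for all $j$.
\end{theorem}

\begin{theorem}[Ahlfors]\label{thm:Ahlfors}
If $D\sub\oC$ is a closed Jordan region bounded by a $k$-quasicircle, then there is a $K$-quasiconformal map $\phi\colon\oC\ra\oC$, with $K=K(k)$, that maps $\oC\setminus D$ conformally onto $\H$.
\end{theorem}

See \cite{Ah} and \cite[Ch.~II, \S8]{LV}. The theorem is often stated without the word ``conformally''. Given a map $\phi_0$ as in that version, and a Riemann map $\varphi\colon\oC\setminus D\ra\H$, one extends the self-map $\varphi\circ\phi_0^{-1}$ of $\H$ to $\oC$ by reflection and pre-composes the extension with $\phi_0$. This at most squares the dilatation.

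\begin{theorem}[Beurling--Ahlfors \cite{BA}]\label{thm:BA}
An $M$-quasisymmetric homeomorphism of $\R$ extends to a $K'$-quasiconformal map of $\oC$ that preserves the upper and the lower half-plane, where $K'=K'(M)$.
\end{theorem}

\begin{proposition}\label{prop:std}
Let $K\ge1$.
\begin{itemize}
\item[(i)] There is an increasing homeomorphism $\eta_K\colon[0,\infty)\ra[0,\infty)$ such that
$$[\phi(x_1),\phi(x_2),\phi(x_3),\phi(x_4)]\le\eta_K([x_1,x_2,x_3,x_4])$$
for all $K$-quasiconformal maps $\phi$ of $\oC$ and all distinct $x_1,\dots,x_4\in\oC$.
\item[(ii)] A homeomorphism of $\oC$ that is $K$-quasiconformal outside finitely many disjoint quasicircles is $K$-quasiconformal on $\oC$.
\item[(iii)] Every sequence of $K$-quasiconformal maps of $\oC$ fixing $0,1,\infty$ has a subsequence that converges uniformly to a $K$-quasiconformal map of $\oC$.
\end{itemize}
\end{proposition}

For (i) see \cite{Va}, for (ii) see \cite[Ch.~I, \S8, and Ch.~V, \S3]{LV}, and for (iii) see \cite[Ch.~II, \S5]{LV}.

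\section{Quasicircles}\label{s:quasi}

\noindent
Let $a\ge1$. We call a closed Jordan region $P\sub\H$ {\em $a$-controlled} if
\begin{equation}\label{eq:contr}
\diam(P)\le a\dist(P,\R)\quad\text{and}\quad \diam(P)^2\le a\,m_2(P).
\end{equation}
The next lemma reduces the hypotheses of Theorem~\ref{thm:main} to these two inequalities. Its proof is routine; compare \cite[Sect.~4]{Bo}.

\begin{lemma}\label{lem:straight}
Let $D_0,D_1\sub\oC$ be disjoint closed Jordan regions bounded by $s$-relatively separated $k$-quasicircles, and let $\phi$ be a map as in Theorem~\ref{thm:Ahlfors} for $D_0$. Then $P=\phi(D_1)\sub\H$ is $a$-controlled with $a=a(k,s)$.
\end{lemma}

\begin{proof}
Let $K=K(k)$ be as in Theorem~\ref{thm:Ahlfors}. Suppose $x,x'$ are distinct points on one of the curves $\partial D_0,\partial D_1$, and $y,y'$ are distinct points on the other. We claim that
\begin{equation}\label{eq:cr}
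[x,x',y,y']\le c:=2/s+1/s^2.
\end{equation}
Interchanging the two pairs does not change the cross-ratio, so we may assume that $x,x'$ lie on the curve of smaller chordal diameter. By \eqref{eq:sep}, the number $d=\sig(x,x')$ is then at most $\sig(x,y)/s$ and at most $\sig(x',y')/s$. Since $\sig(y,y')\le\sig(x,y)+d+\sig(x',y')$, we get
$$[x,x',y,y']\le\frac d{\sig(x',y')}+\frac{d^2}{\sig(x,y)\sig(x',y')}+\frac d{\sig(x,y)}\le c.$$

Now let $z\in\partial P$ be a point of $P$ closest to $\R$, and let $t=\operatorname{Re}z$. The points $t$ and $\infty$ lie on $\phi(\partial D_0)$. So \eqref{eq:cr} and Proposition~\ref{prop:std}~(i) give
$$\frac{|z-z'|}{\dist(P,\R)}=[z,z',t,\infty]\le\eta_K(c)\quad\text{for all } z'\in\partial P\setminus\{z\}.$$
Hence $\diam(P)=\diam(\partial P)\le2\eta_K(c)\dist(P,\R)$.

Theorem~\ref{thm:Ahlfors}, applied to $D_1$, shows that $P=\tau(\overline\D)$ for a $K^2$-quasiconformal map $\tau$ of $\oC$. Since $\infty\notin P$, we can pre-compose $\tau$ with a M\"obius transformation preserving $\D$ to achieve $\tau(\infty)=\infty$. Let $l$ and $L$ be the minimum and the maximum of $|\tau(\zeta)-\tau(0)|$ for $|\zeta|=1$. Proposition~\ref{prop:std}~(i), with $x_1=0$ and $x_4=\infty$, gives $L\le\eta_{K^2}(1)\,l$. As $\diam(P)\le2L$ and $m_2(P)\ge\pi l^2$, the second inequality in \eqref{eq:contr} follows.
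\end{proof}

\section{Bounds for boundary maps}\label{s:bounds}

\noindent
In this section closures are taken in $\C$. We begin with a computation for a single disk. Its point is that the bound does not depend on the size or the position of the disk.

\begin{lemma}\label{lem:disk}
Let $B\sub\C\setminus\{0\}$ be a closed round disk, and let $\theta(r)$ be the angular measure of $B\cap\{|w|=r\}$. Then
$$\int_{\{r\,:\,0<\theta(r)\le\pi/2\}}\frac{dr}{r\,\theta(r)}\le2.$$
\end{lemma}

\begin{proof}
The integral is unchanged if we rotate or dilate $B$ about $0$. So we may assume that $B$ has center $\cosh b$ and radius $\sinh b$ for some $b>0$. Then $\theta(e^t)>0$ exactly when $|t|<b$, and for these $t$ the law of cosines gives $\cos(\theta(e^t)/2)=\cosh t/\cosh b$. Therefore
$$\int_{-b}^b\cot\big(\theta(e^t)/2\big)\,dt=\int_{-b}^b\frac{\cosh t\,dt}{\sqrt{\sinh^2b-\sinh^2t}}=\pi.$$
The integrand is positive, and $1/\theta\le(2/\pi)\cot(\theta/2)$ for $0<\theta\le\pi/2$ by convexity of the tangent. The lemma follows.
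\end{proof}

Here is the main estimate. Neither the number of holes nor their distances from each other enter into it.

\begin{proposition}\label{prop:key}
Let $P_1,\dots,P_n\sub\H$ be pairwise disjoint $a$-controlled closed Jordan regions, and let $B_1,\dots,B_n\sub\H$ be pairwise disjoint closed round disks. Put
$$U=\H\setminus\bigcup_jP_j\quad\text{and}\quad V=\H\setminus\bigcup_jB_j.$$
Suppose that $g\colon\overline U\ra\overline V$ is a homeomorphism that maps $U$ conformally onto $V$, each $\partial P_j$ onto $\partial B_j$, and $\R$ increasingly onto $\R$. Then $g|\R$ is $M$-quasisymmetric with $M=M(a)$.
\end{proposition}

\begin{proof}
The hypotheses are preserved if we conjugate $g$ by $z\mapsto-\bar z$, so it suffices to prove the upper bound in \eqref{eq:qs}. They are also preserved if we pre- and post-compose $g$ with maps $z\mapsto\alpha z+\beta$, where $\alpha>0$ and $\beta\in\R$. We may thus assume that $x=0$, $t=1$, and
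$$g(-1)=-1,\qquad g(0)=0,\qquad g(1)=R>1.$$
We have to bound $R$ in terms of $a$. Let $h=g^{-1}$.

\smallskip\noindent
{\em Step 1: A test function.} Define
$$u(z)=\min\{1,\dist(z,[0,1])\}\quad\text{and}\quad\omega_j=\max_{P_j}u-\min_{P_j}u.$$
Suppose that $\omega_j>0$. Then $d_j:=\dist(P_j,[0,1])<1$, and we have both
$$\omega_j\le1-d_j\quad\text{and}\quad\omega_j\le\diam(P_j)\le a\dist(P_j,\R)\le a\,d_j.$$
Adding $a$ times the first inequality to the second gives $(a+1)\omega_j\le a$. Moreover, $P_j$ lies in the disk $\{|z|\le a+2\}$. Since the sets $P_j$ are disjoint and $\omega_j^2\le a\,m_2(P_j)$, we conclude that
\begin{equation}\label{eq:omega}
\omega_j\le1-\frac1{a+1}\ \text{ for all } j,\quad\text{and}\quad\sum_j\omega_j^2\le\pi a(a+2)^2.
\end{equation}

Let $N=\{z\in\H:\dist(z,[0,1])\le1\}$. For $w\in V$ put $\rho(w)=|h'(w)|$ if $h(w)\in N$, and $\rho(w)=0$ otherwise. By conformality,
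\begin{equation}\label{eq:rho}
\int_V\rho^2\,dm_2\le m_2(N)\le3.
\end{equation}
The function $u$ is $1$-Lipschitz, and constant on $\H\setminus N$. Hence the continuous function $v=u\circ h$ on $\overline V$ changes by at most $\int_\gamma\rho\,ds$ between the endpoints of any open circular arc $\gamma\sub V$. Between two points of $\partial B_j$ it changes by at most $\omega_j$.

\smallskip\noindent
{\em Step 2: One semicircle.} Fix $r\in(1,R)$, and let $C_r=\{w\in\overline\H:|w|=r\}$. Since $h(r)\in(0,1)$ and $h(-r)<-1$, we have $v(r)=0$ and $v(-r)=1$. Each set $C_r\cap B_j$ is empty, a point, or a closed arc with endpoints on $\partial B_j$. Let $\theta_j(r)$ be its angular measure. Apart from the points $\pm r$, the rest of $C_r$ consists of finitely many open arcs in $V$. Following $v$ along $C_r$, we obtain
$$1\le\int_{C_r\cap V}\rho\,ds+\sum_{j\,:\,\theta_j(r)>0}\omega_j.$$
As $\sum_j\theta_j(r)\le\pi$, at most one index $j$ satisfies $\theta_j(r)>\pi/2$. If there is such an index, we move its term to the left-hand side and use \eqref{eq:omega}. With $J(r)=\{j:0<\theta_j(r)\le\pi/2\}$, we have in either case
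$$\frac1{a+1}\le\int_{C_r\cap V}\rho\,ds+\sum_{j\in J(r)}\omega_j.$$
The length of $C_r\cap V$ and the lengths $r\theta_j(r)$ add up to $\pi r$. So the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:CS}
\frac1{(a+1)^2}\le\pi r\biggl(\int_{C_r\cap V}\rho^2\,ds+\sum_{j\in J(r)}\frac{\omega_j^2}{r\,\theta_j(r)}\biggr).
\end{equation}

\smallskip\noindent
{\em Step 3: Integration.} Divide \eqref{eq:CS} by $\pi r$ and integrate over $r\in(1,R)$. Applying Lemma~\ref{lem:disk} to each $B_j$, and then \eqref{eq:rho} and \eqref{eq:omega}, we find
$$\frac{\log R}{\pi(a+1)^2}\le\int_V\rho^2\,dm_2+2\sum_j\omega_j^2\le3+2\pi a(a+2)^2.$$
This is the required bound for $R$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

\noindent
We first deal with finitely many regions.

\begin{theorem}\label{thm:finite}
Let $D_0,\dots,D_n\sub\oC$ be pairwise disjoint closed Jordan regions bounded by $s$-relatively separated $k$-quasicircles. Then any map $f$ as in Theorem~\ref{thm:Koebe} extends to an $H$-quasiconformal map of $\oC$, where $H=H(k,s)$ is independent of $n$.
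\end{theorem}

\begin{proof}
We extend $f$ to $D_0$; the other regions are treated in the same way. Let $\phi$ be the $K$-quasiconformal map provided by Theorem~\ref{thm:Ahlfors} for $D_0$. Choose a M\"obius transformation $\psi$ that maps $\oC\setminus D'_0$ onto $\H$ and sends the point $f(\phi^{-1}(\infty))\in\partial D'_0$ to $\infty$. For $j=1,\dots,n$ put
$$P_j=\phi(D_j)\quad\text{and}\quad B_j=\psi(D'_j).$$
The $B_j$ are disjoint closed round disks in $\H$. By Lemma~\ref{lem:straight}, the $P_j$ are $a$-controlled with $a=a(k,s)$.

The homeomorphism $g=\psi\circ f\circ\phi^{-1}$ fixes $\infty$, maps $\H\setminus\bigcup_jP_j$ conformally onto $\H\setminus\bigcup_jB_j$, and sends $\partial P_j$ onto $\partial B_j$ and $\R$ onto $\R$. It is increasing on $\R$, because it preserves orientation. By Proposition~\ref{prop:key} and Theorem~\ref{thm:BA}, the map $g|\R$ has a $K'$-quasiconformal extension $G\colon\oC\ra\oC$ that preserves the lower half-plane, where $K'=K'(k,s)$. Then $\psi^{-1}\circ G\circ\phi$ is $KK'$-quasiconformal, maps $D_0$ onto $D'_0$, and agrees with $f$ on $\partial D_0$.

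The finitely many maps $D_j\ra D'_j$ obtained in this way fit together with $f\colon\overline\Om\ra\overline{\Om'}$ to form a homeomorphism of $\oC$. With $H=KK'$, it is $H$-quasiconformal outside the quasicircles $\partial D_0,\dots,\partial D_n$. By Proposition~\ref{prop:std}~(ii) it is $H$-quasiconformal on $\oC$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The regions $D_i$ are disjoint and have interior points, so $I$ is countable. The case $I=\emptyset$ is trivial, and Theorem~\ref{thm:finite} covers all other finite sets $I$. We may therefore assume that $I=\{0,1,2,\dots\}$.

For each $n$, Theorem~\ref{thm:finite} gives an $H$-quasiconformal map $f_n$ of $\oC$, with $H=H(k,s)$, such that $f_n(S_0),\dots,f_n(S_n)$ are round circles. After post-composition with a M\"obius transformation, $f_n$ fixes $0,1,\infty$. By Proposition~\ref{prop:std}~(iii), a subsequence converges uniformly to an $H$-quasiconformal map $f\colon\oC\ra\oC$.

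Fix $i\in I$. Along this subsequence, the round circles $f_n(S_i)$, $n\ge i$, converge to $f(S_i)$ in the Hausdorff metric. A Hausdorff limit of round circles on the sphere is a round circle or a point, and $f$ is injective. Hence $f(S_i)$ is a round circle.
\end{proof}

\end{document}
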